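\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\theparagraph}{\arabic{paragraph}}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{hurwitz}{Hurwitz's theorem}
\newtheorem*{question}{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\II}{\mathrm{I\!I}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Morse function for Petrunin's sphere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Petrunin, a closed submanifold of the unit ball with normal curvatures at most $2/\sqrt3$ is a topological sphere or a Veronese projective plane.
We give a short proof based on one explicit function and one linear differential inequality.
If the bound is strict, the same inequality yields an explicit diffeomorphism to the standard sphere.
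\end{abstract}

\paragraph{Introduction.}
Consider a closed connected smooth submanifold $M$ of an $r$-ball in $\RR^d$.
Its normal curvatures are the curvatures of its geodesics, measured in $\RR^d$.
Anton Petrunin \cite{petrunin} proved that \textit{if they are less than $\tfrac2{\sqrt3}\cdot\tfrac1r$, then $M$ is homeomorphic to a sphere}.
He also showed that the non-strict bound adds only the four Veronese planes.

\textit{Can one write down a function on $M$ with just two critical points?}

Yes.
Place the origin at the center of the ball, and slide $M$ until it touches the boundary at a point $p$.
Then, under the strict bound,
\[F(x)=\frac{|x-p|^2}{|x|^2}\]
is such a function (see \S~\ref{sec:sphere}).
The same function handles the border case (see \S~\ref{sec:rigidity}).

The original proof cuts $M$ by a hyperplane, parametrizes the two pieces by exponential maps, and glues them.
It needs the bow lemma for $C^{1,1}$-curves, the Gauss formula, and a comparison estimate for conjugate points.
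Here they are replaced by the lemma in \S~\ref{sec:sphere}, which is proved by completing a square.
For the border case, the original proof quotes the classification of submanifolds with planar geodesics by John Little \cite{little} and Kunio Sakamoto \cite{sakamoto}.
We use only Adolf Hurwitz's theorem on normed algebras (see \S~\ref{sec:veronese}).

Otis Chodosh and Chao Li \cite[Theorem 5]{chodosh-li} showed that under the strict bound $M$ is even diffeomorphic to the standard sphere.
They use Petrunin's theorem together with the Ricci flow theorem of Simon Brendle and Richard Schoen \cite{brendle-schoen}.
As a by-product, we get this result from our lemma alone (see \S~\ref{sec:smooth}); the rest of the note does not depend on that section.

\paragraph{Sphere theorem.}\label{sec:sphere}
\textit{If a closed connected smooth $n$-dimensional submanifold $M$ of a closed $r$-ball in $\RR^d$ has all normal curvatures less than $\tfrac2{\sqrt3}\cdot\tfrac1r$, then it is homeomorphic to $\mathbb{S}^n$.}

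\medskip

All geodesics will have unit speed.
A function on $M$ and its restriction to a geodesic will be denoted by the same letter.
Given a function $u$ on $[0,\pi]$, consider its Wronskian with the sine,
\[W_u(t)=u'(t)\cdot\sin t-u(t)\cdot\cos t.\]

\begin{lemma}
Let $\gamma\colon[0,\pi]\to\RR^d$ be a smooth unit-speed curve with $|\gamma''|\le1$, and let $u=|\gamma-c|^2-1$ for some $c\in\RR^d$.
Then
\begin{itemize}
\item[(a)] $u''+u\ge0$, and the inequality is strict where $|\gamma''|<1$;
\item[(b)] $-u(0)\le W_u(t)\le u(\pi)$ for all $t$;
\item[(c)] $|\gamma(\pi)-\gamma(0)|\ge2$, with equality only if $\gamma$ is a unit half-circle.
\end{itemize}
\end{lemma}

Part (c) is a special case of Axel Schur's bow lemma \cite{schur}.
The identity below appears in the work of Liangqi Duan and Renwen Tian on codimension two \cite[proof of Lemma 3.1]{duan-tian}.

\begin{proof}
Since $u''=2+2\cdot\langle\gamma-c,\gamma''\rangle$, we have
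\[u''+u=|\gamma''+\gamma-c|^2+(1-|\gamma''|^2).\]
This gives (a).
Hence $W_u'=(u''+u)\cdot\sin t\ge0$, which gives (b).

Now let $c$ be the midpoint of the ends of $\gamma$.
Then $u(0)=u(\pi)$, and by (b), this number is nonnegative.
If it is zero, then $W_u\equiv0$, so $\gamma''=c-\gamma$, and (c) follows.
\end{proof}

\begin{proof}[Proof of the sphere theorem]
The case $n=1$ is trivial, so let $n\ge2$.
Rescale so that $r=\tfrac2{\sqrt3}$; now the lemma applies to the geodesics of $M$.
Let $\BB$ be the closed $r$-ball centered at the origin.
After a translation, $M$ lies in $\BB$ and contains a point $p\in\partial\BB$.

By (c), we have $|x|\ge2-r>0$ on $M$.
So $F$ is smooth on $M$, and its only zero $p$ is a nondegenerate minimum.
Set
\[f(x)=|x-p|^2\qquad\text{and}\qquad g(x)=|x+\tfrac p2|^2-1;\]
the lemma applies to $f-1$ and to $g$.
Since $|p|^2=\tfrac43$, we have $f+2\cdot g=3\cdot|x|^2$.
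In particular, $F\ge3$ if and only if $g\le0$.
By (c), for any geodesic $\gamma$ starting at $p$,
\begin{equation}\label{eq:end}
2\cdot g(\gamma(\pi))=3\cdot|\gamma(\pi)|^2-|\gamma(\pi)-p|^2\le4-4=0.
\end{equation}

Let $x\ne p$ be a critical point of $F$, and let $\lambda=F(x)>0$.
The function
\[\psi=(F-\lambda)\cdot(f+2\cdot g)=(3-\lambda)\cdot f-2\cdot\lambda\cdot g\]
vanishes at $x$ together with its differential.
Let us draw two conclusions.

\medskip
\noindent(A) \textit{If $\lambda>3$, then $x$ is a nondegenerate local maximum of $F$.}
\medskip

Indeed, by (a), along any geodesic starting at $x$ we have $f''+f\ge1$ and $g''+g\ge0$.
Therefore, at $x$,
\[3\cdot|x|^2\cdot F''=\psi''+\psi\le3-\lambda<0.\]

\noindent(B) \textit{If $\lambda\le3$, then the intrinsic distance from $p$ to $x$ exceeds $\pi$.}
\medskip

Otherwise $x=\gamma(t)$ for a geodesic $\gamma$ starting at $p$ and $0<t\le\pi$.
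By (b), we have $W_f(t)\ge1-\cos t$ and $W_g(t)\le g(\gamma(\pi))$.
Therefore,
\begin{equation}\label{eq:main}
0=W_\psi(t)\ge(3-\lambda)\cdot(1-\cos t)-2\cdot\lambda\cdot g(\gamma(\pi)).
\end{equation}
Since $|\gamma''|<1$, the inequality in \eqref{eq:end} is strict.
So the right-hand side is positive --- a contradiction.
(This is the only place where we use that the curvature bound is strict.)

\medskip

We finish as in Reeb's theorem \cite[Theorem 4.1]{milnor}.
By the Morse lemma, $D=\{F\le\varepsilon\}$ is a disc for small $\varepsilon>0$.
Let $U$ be the union of $D$ and the ascending gradient lines of $F$ that start on $\partial D$.
This set is open and homeomorphic to $\RR^n$.

By \eqref{eq:end}, we have $F\ge3$ at intrinsic distance $\pi$ from $p$.
So each of our lines stays within this distance from $p$ as long as $F\le3$.
The line accumulates at a critical point, and by (B), the value of $F$ there exceeds $3$.
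By (A), this point is a nondegenerate local maximum, so the line converges to it.

The basins of such maxima are open and disjoint, and $\partial D$ is connected.
Therefore, all our lines converge to one point $q$.
Since $\partial D$ is compact, the convergence is uniform, and $U\cup\{q\}$ is compact.
Thus $U$ is open and closed in the connected set $M\setminus\{q\}$.
It follows that $M=U\cup\{q\}$ is the one-point compactification of $\RR^n$.
\end{proof}

\paragraph{Veronese planes.}\label{sec:veronese}
Let $\KK$ be the algebra of real numbers, complex numbers, quaternions, or octonions.
The image of the Veronese embedding of $\KK\mathrm{P}^2$ consists of the Hermitian $3\times3$ matrices $\xi\cdot\xi^*$ for unit columns $\xi\in\RR\times\KK^2$; the norm of a matrix is given by $|X|^2=\sum|X_{ij}|^2$.
We pass to the matrices $\sqrt2\cdot(\xi\cdot\xi^*-\tfrac13\cdot I)$ and call the resulting set a \emph{Veronese plane}.
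Its normal curvatures equal $1$, and it lies on the sphere of radius $r=\tfrac2{\sqrt3}$ \cite[\S~2]{sakamoto}; so the constant in the sphere theorem cannot be improved.

Write $\xi=(\cos\tfrac t2,\ \sin\tfrac t2\cdot v)$ for a unit vector $v\in\KK^2$.
The matrix splits into three orthogonal parts:
a multiple of $\operatorname{diag}(2,-1,-1)$, the off-diagonal entries in the first row and column, and the traceless part of the lower right $2\times2$ block.
In the corresponding orthonormal coordinates, the Veronese plane consists of the points
\begin{equation}\label{eq:veronese}
\bigl(\tfrac14\cdot(1+3\cdot\cos t)\cdot r,\quad \sin t\cdot v,\quad \tfrac12\cdot(1-\cos t)\cdot H(v)\bigr),
\end{equation}
where $H\colon\KK^2\to\RR\oplus\KK$ is the Hopf map,
\[H(v_1,v_2)=(|v_1|^2-|v_2|^2,\ 2\cdot v_1\cdot\bar v_2).\]

\begin{proposition}
Let $M$ be a closed connected submanifold of the sphere $\partial\BB$ of radius $\tfrac2{\sqrt3}$.
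If all its geodesics are unit circles, then $M$ is a round sphere or is congruent to a Veronese plane.
\end{proposition}

This is a special case of the results of Little and Sakamoto, but knowing the radius allows a direct proof.
Its last step follows the classical route of \'Elie Cartan \cite{cartan} and uses the following statement \cite{hurwitz}.

\begin{hurwitz}
Let $X$, $Y$, $Z$ be Euclidean spaces of equal positive dimension, and let $B\colon X\times Y\to Z$ be a bilinear map such that $|B(x,y)|=|x|\cdot|y|$.
Then, for one of the four algebras $\KK$, there are linear isometries of $X$, $Y$, $Z$ with $\KK$ that turn $B$ into the multiplication.
\end{hurwitz}

\begin{proof}[Proof of the proposition]
Fix $p\in M$, and let $\II$ be the second fundamental form of $M\subset\RR^d$ at $p$.
We have $|\II(v,v)|=|v|^2$ and $\langle\II(v,v),p\rangle=-|v|^2$ for $v\in\T_p$.
So the values of the quadratic map
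\[Q(v)=2\cdot\II(v,v)+\tfrac32\cdot|v|^2\cdot p\]
are orthogonal to $p$ and $\T_p$, and $|Q(v)|=|v|^2$.
The manifold $M$ is swept out by the geodesics
\begin{equation}\label{eq:circle}
\begin{aligned}
\gamma_v(t)&=p+\sin t\cdot v+(1-\cos t)\cdot\II(v,v)=\\
&=\tfrac14\cdot(1+3\cdot\cos t)\cdot p+\sin t\cdot v+\tfrac12\cdot(1-\cos t)\cdot Q(v),
\end{aligned}
\end{equation}
where $|v|=1$.
If $Q$ is constant on unit vectors, then $M$ is a round sphere.
Assume it is not.
In view of \eqref{eq:veronese}, it suffices to show that $Q$ is a Hopf map up to linear isometries.

\medskip
\noindent\textit{The image $N$ of $Q$ is a linear subspace.}
By \eqref{eq:circle}, the minimum set of $x\mapsto\langle x,p\rangle$ on $M$ is
\[\Sigma=\{\,Q(v)-\tfrac p2 : |v|=1\,\}.\]
A linear function with two minimum points on a circle is constant on it.
So a geodesic through two points of $\Sigma$ lies in $\Sigma$, and it is a great circle of the unit sphere centered at $-\tfrac p2$.
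Hence $\Sigma$ is a great subsphere, and the statement follows.

\medskip

For $a\in N$, define a symmetric operator $A_a$ on $\T_p$ by $\langle A_av,v\rangle=\langle Q(v),a\rangle$.

\medskip
\noindent\textit{If $|a|=1$, then $A_a^2=I$.}
Consider the point $y=a-\tfrac p2\in\Sigma$ and the function $k(x)=\langle x,y\rangle-\tfrac13$ on $M$.
Suppose a geodesic of length $t$ runs from $x$ to $y$.
Applying \eqref{eq:circle} at $x$, we get $k(x)=\cos t$ and $|\nabla k(x)|=|\sin t|$.
So $k^2+|\nabla k|^2\equiv1$.
Applying \eqref{eq:circle} at $p$, we get
\[k(\gamma_v(t))=-1+(1-\cos t)\cdot\langle Pv,v\rangle,\quad\text{where}\quad P=\tfrac12\cdot(I+A_a).\]
Thus $p$ is a critical point of $k$ with Hessian $P$.
The $t^2$-terms of $k^2+|\nabla k|^2\equiv1$ along $\gamma_v$ give $|Pv|^2=\langle Pv,v\rangle$.
Hence $P^2=P$, or, equivalently, $A_a^2=I$.

\medskip

Fix a unit vector $a\in N$, and let $N_0$ be its orthogonal complement in $N$.
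Split $\T_p=V_+\oplus V_-$ into the $(\pm1)$-eigenspaces of $A_a$; both are nontrivial since $Q$ takes the values $\pm a$.
As $|Q(v)|=|v|^2$, we have $Q(v)=\pm|v|^2\cdot a$ on $V_\pm$.
Therefore,
\[Q(v_++v_-)=(|v_+|^2-|v_-|^2)\cdot a+2\cdot B(v_+,v_-)\]
for a bilinear map $B\colon V_+\times V_-\to N_0$.
Taking norms, we get $|B(v_+,v_-)|=|v_+|\cdot|v_-|$; in particular, $\dim V_\pm\le\dim N_0$.

For $b\in N_0$, the quadratic form of $A_b$ vanishes on $V_+$ and on $V_-$, so $A_b$ maps $V_\pm$ to $V_\mp$.
Since $A_b^2=|b|^2\cdot I$, each unit vector $v\in V_\pm$ defines a linear injection $N_0\to V_\mp$ by $b\mapsto A_bv$.
Thus $V_+$, $V_-$, and $N_0$ have equal dimensions.
Applying Hurwitz's theorem and conjugating the second factor, we get $Q=H$.
\end{proof}

\paragraph{Rigidity theorem.}\label{sec:rigidity}
\textit{If a closed connected smooth $n$-dimensional submanifold $M$ of a closed $r$-ball in $\RR^d$ has all normal curvatures at most $\tfrac2{\sqrt3}\cdot\tfrac1r$, then either it is homeomorphic to $\mathbb{S}^n$, or its rescaling is congruent to the real, complex, quaternionic, or octonionic Veronese plane.}

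\medskip

As in \cite{petrunin}, where the idea is credited to Ricardo Mendes, the aim is to show that all geodesics are circles.

\begin{proof}
Suppose $M$ is not a topological sphere, so $n\ge2$.
We keep the normalization and notation of \S~\ref{sec:sphere}.
The argument there must break down, and it can do so only in (B).
So $F$ has a critical point $x=\gamma(t)$ with $0<t\le\pi$ and $0<\lambda\le3$.
From \eqref{eq:end} and \eqref{eq:main}, we get $\lambda=3$.
Hence $\psi=-6\cdot g$, and $x$ belongs to the closed set
\[Z=\{\,z\in M : g(z)=0,\ \nabla g(z)=0\,\}.\]

Let $\Sigma$ be the set of endpoints of geodesics of length $\pi$ starting at $p$.
It is connected, and by \eqref{eq:end}, $g\le0$ on $\Sigma$.
Let us show that $\Sigma\subset Z$.

Choose $z\in Z$.
Along any geodesic starting at $z$, the ratio $g(s)/\sin s$ tends to $0$ as $s\to0$.
By (b), its derivative $W_g(s)/\sin^2s$ is nonnegative on $(0,\pi)$.
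So $g\ge0$ in the open intrinsic $\pi$-ball around $z$.
Any point of $\Sigma$ in this ball is then a zero and a local minimum of $g$, and so it lies in $Z$.
This shows that $Z\cap\Sigma$ is open in $\Sigma$.
Taking $z=x$, we see that it contains $\gamma(\pi)$.
Hence $\Sigma\subset Z$.

Thus equality holds in \eqref{eq:end} for every geodesic of length $\pi$ starting at $p$.
By (c), such a geodesic is a unit half-circle with both ends on $\partial\BB$.
Being tangent to $\partial\BB$ at $p$, it lies in $\partial\BB$.
Two half-circles that leave $p$ in opposite directions $\pm v$ have the same acceleration $\II(v,v)$ at $p$, so they form a circle.
That is, all geodesics through $p$ are unit circles in $\partial\BB$.

In particular, $M\subset\partial\BB$, so any point of $M$ can serve as $p$.
It remains to apply the proposition.
\end{proof}

\paragraph{Smooth sphere theorem.}\label{sec:smooth}
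\textit{Let $M\subset\BB$ and $p$ be as in the proof of the sphere theorem, with $n\ge2$.
Denote by $\Pi$ the orthogonal projection to $\T_p\oplus\RR\cdot p$.
Then $x\mapsto\Pi x/|\Pi x|$ is a diffeomorphism $M\to\mathbb{S}^n$.}

\begin{proof}
Since $\mathbb{S}^n$ is simply connected, it suffices to show that the map is defined and regular everywhere.
Suppose this fails at $x$.
Then some unit vector $a\in\T_p\oplus\RR\cdot p$ is orthogonal to $x$ and $\T_x$.
In other words, the function $h(z)=\langle a,z\rangle$ on $M$ vanishes at $x$ together with its differential.

\medskip
\noindent\textit{There is a point $y\in M$ with $h(y)>1$} (compare \cite[(3.5)]{duan-tian}).
Changing the sign of $a$ if necessary, write $a=\cos\theta\cdot\tfrac pr+\sin\theta\cdot v$, where $0\le\theta\le\tfrac\pi2$ and $v\in\T_p$ is a unit vector.
The geodesic $\gamma$ from $p$ in the direction $v$ satisfies $\measuredangle(a,\gamma'(t))<\tfrac\pi2-\theta+t$ for $t>0$.
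Since $r>1$, for $y=\gamma(\theta)$ we get
\[h(y)>\cos\theta+\int_0^\theta\sin(\theta-t)\cdot dt=1.\]

Given $w\in M$, set $g_w(z)=|z+\tfrac w2|^2-1$.
Note that
\[|z-w|^2+2\cdot g_w(z)=3\cdot|z|^2+\tfrac32\cdot|w|^2-2\le4\]
for $z\in M$.
So, by (c), $g_w<0$ at the end of any geodesic of length $\pi$ starting at $w$.

\medskip
\noindent\textit{The intrinsic distance from $x$ to $y$ is less than $\pi$.}
We have $g_x(y)\ge h(y)^2-1>0$.
Also $g_x(x)>0$, since $|x|\ge2-r>\tfrac23$.
By (a), the critical points of $g_x$ in $\{g_x\le0\}$ are nondegenerate minima, so there are finitely many of them.
Join $x$ to $y$ by a path that avoids them, and push it by the ascending gradient flow of $g_x$.
Adding the tracks of its ends, we obtain a path from $x$ to $y$ in $\{g_x>0\}$.
This path never reaches intrinsic distance $\pi$ from $x$, and the statement follows.

\medskip

So there is a geodesic $\sigma\colon[0,\pi]\to M$ with $\sigma(0)=y$ and $\sigma(t)=x$ for some $t$.
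Let $\hat y=y-2\cdot h(y)\cdot a$ be the reflection of $y$, and let
\[u(z)=|z+\tfrac{\hat y}2|^2-1=g_y(z)-2\cdot h(y)\cdot h(z).\]
Along $\sigma$ we have $W_h(t)=0$, so (b) gives
\[-u(y)\le W_u(t)=W_{g_y}(t)\le g_y(\sigma(\pi))<0.\]
But $u(y)=\tfrac94\cdot|y|^2-1-2\cdot h(y)^2<3-1-2=0$ --- a contradiction.
\end{proof}

\paragraph{Final remarks.}
In \cite{petrunin}, the constant comes from the fact that $\BB$ contains no triangle with all sides greater than $2$.
Inequality \eqref{eq:end} is an algebraic form of this observation, and the reflection in \S~\ref{sec:smooth} is adapted from the same paper.

Up to a constant factor, $F$ is the squared distance from the image of $p$ after inversion at the origin.
Duan and Tian \cite{duan-tian} use this inversion for another purpose: to obtain nonnegative sectional curvature in codimension two.

Michael Gromov \cite[1.D]{gromov} showed that every closed manifold fits in a unit ball of large dimension with normal curvatures below $\sqrt3$.
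Together with \S~\ref{sec:smooth}, this places the answer to the following question between $\tfrac2{\sqrt3}$ and $\sqrt3$.

\begin{question}
What is the infimum of the maximal normal curvature over all exotic spheres in unit balls?
\end{question}

\end{document}
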